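\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\vr}{\le_{\mathrm{vr}}}
\newcommand{\kk}{\mathbb{F}_2}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Rist}{\mathrm{Rist}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IMG}{\mathrm{IMG}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\numberwithin{equation}{section}

\title{Local retractions in weakly branch groups and iterated monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely generated weakly branch group with the local retraction property (LR) has locally finite rigid stabilizers at all deep levels. This extends the theorem of Fari\~na-Asategui and Merladet Urig\"uen that finitely generated branch groups do not have (LR). We then construct a finitely generated weakly branch group which does have (LR). Lastly, we prove their conjecture that the iterated monodromy group of a post-critically finite rational function has (LR) if and only if the orbifold of the function is euclidean.
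\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ is a \textit{virtual retract} if the identity map of $H$ extends to a homomorphism $K\to H$ on some finite-index subgroup $K\ge H$. Following Long and Reid \cite{LR}, we say that $G$ has \textit{property (LR)} if all its finitely generated subgroups are virtual retracts. This is a strong form of subgroup separability. It holds for limit groups \cite{Wilton} and for virtually free groups \cite{Min2}; see \cite{Min} for a systematic account.

Let $T$ be a spherically homogeneous rooted tree and let $G\le\mathrm{Aut}~T$ be transitive on each level. The elements of $G$ supported below a vertex $v$ form the \textit{rigid stabilizer} $\rist_G(v)$, and $\Rist_G(n)$ denotes the product of the rigid stabilizers at level $n$. The group $G$ is \textit{weakly branch} if every $\Rist_G(n)$ is non-trivial (and hence infinite), and \textit{branch} if every $\Rist_G(n)$ has finite index.

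Minasyan's work \cite{Min} shows that the first Grigorchuk group does not have (LR). Fari\~na-Asategui and Merladet Urig\"uen proved that no finitely generated branch group does \cite[Theorem 1]{FM}. They obtained the same conclusion for weakly branch groups having a non-trivial finitely generated normal subgroup of infinite index. On the other hand, together with Ng they found branch groups which virtually retract onto all their finitely generated abelian subgroups \cite{FMN}. These results leave open the weakly branch version of \cite[Question 1]{FM}:

\begin{Question}\label{question}
Can a finitely generated weakly branch group have $\mathrm{(LR)}$?
\end{Question}

Our first result is a strong restriction on such a group:

\begin{Theorem}\label{thm:A}
Let $G$ be a finitely generated weakly branch group with $\mathrm{(LR)}$. Then $\Rist_G(n)$ is torsion for every $n\ge1$, and it is locally finite for all large $n$.
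\end{Theorem}

In particular $G$ cannot be branch, just-infinite or virtually torsion-free. One might hope to rule out the remaining case too. Our main result shows that this is impossible, and answers Question \ref{question} in the affirmative:

\begin{Theorem}\label{thm:B}
There exists a $3$-generated weakly branch group with $\mathrm{(LR)}$.
\end{Theorem}

The group is an extension of a locally finite group by an infinitely presented small cancellation group $Q$. We build the tree one level at a time and deal with the finitely generated subgroups one by one. This scheme is inspired by the residually finite monsters of Ershov and Jaikin-Zapirain \cite{EJ}. In place of their weighted deficiency, we carry along a lifting property for one cocycle of $Q$. The construction gives no bound on the vertex degrees of the tree.

The last part of the paper concerns the iterated monodromy group $\IMG(f)$ of a post-critically finite rational function $f$. The following was stated as \cite[Conjecture 2]{FM}, and proved for quadratic polynomials in \cite[Theorem 2]{FM}. We prove it in full:

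\begin{Theorem}\label{thm:C}
Let $f\in\mathbb{C}(x)$ be post-critically finite of degree at least $2$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\IMG(f)$ has $\mathrm{(LR)}$;
\item $\IMG(f)$ is virtually abelian;
\item $f$ has a euclidean orbifold.
\end{enumerate}
\end{Theorem}

Unlike the proof in the quadratic case, ours needs no branch structure on $\IMG(f)$. It combines the two obstructions behind Theorem \ref{thm:A} with a count of zeros of meromorphic differentials.

\subsection*{\textit{\textmd{Notation}}} Actions are on the right unless stated otherwise. The symbols $H\le_f G$ and $H\vr G$ mean that $H$ has finite index and that $H$ is a virtual retract, respectively. An element is \textit{virtually central} if its centralizer has finite index. The \textit{radical} of a group is its largest locally finite normal subgroup. The quotient by the radical has trivial radical.

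\section{Obstructions to (LR) in groups acting on rooted trees}

In this section we give two obstructions to (LR) and deduce Theorem \ref{thm:A}.

\subsection{Preliminaries}
We write $\mathcal L_n$ for the $n$th level of $T$. For $G\le\mathrm{Aut}~T$, the stabilizer of a vertex $v$ is $\st_G(v)$ and the pointwise stabilizer of $\mathcal L_n$ is $\St_G(n)$. The section $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$, and $\varphi_v$ is the homomorphism $g\mapsto g|_v$ on $\st_G(v)$.

\begin{lemma}[{see \cite[Sections 2--4]{Min}}]\label{lem:basic}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item If $\varphi:G\to\Gamma$ is injective on $H\le G$ and $\varphi(H)\vr\Gamma$, then $H\vr G$. In particular $\mathrm{(LR)}$ passes to subgroups.
\item Groups with $\mathrm{(LR)}$ are subgroup separable.
\item Finitely generated virtually abelian groups have $\mathrm{(LR)}$.
\end{enumerate}
\end{lemma}

\subsection{Normal subgroups with trivial intersection}
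The first obstruction uses an argument of Bieri--Neumann--Strebel type \cite{BNS}.

\begin{lemma}\label{lem:fibre}
Let $G$ be a finitely generated group with $\mathrm{(LR)}$ and with no virtually central element of infinite order. If $N_1,\dots,N_k\trianglelefteq G$ have trivial intersection, then some $N_i$ is torsion.
\end{lemma}
\begin{proof}
Suppose that each $N_i$ contains an element $n_i$ of infinite order, and take virtual retractions onto the groups $\langle n_i\rangle\cong\mathbb Z$. Replace $G$ by a finite-index subgroup on which they are all defined, and the $n_i$ by powers. A suitable linear combination of the retractions gives an epimorphism $\chi:G\to\mathbb Z$ with $\chi(n_i)\ne0$ for all $i$. Its kernel $K$ is not finitely generated. Indeed, otherwise $K\vr G$, so some finite-index subgroup splits as $K\times\mathbb Z$, against the hypothesis.

Write $G=\langle t,S\rangle$ with $\chi(t)=1$ and $S\subset K$ finite. If $\langle S^{t^i}\mid i\le0\rangle$ and $\langle S^{t^i}\mid i\ge0\rangle$ were both equal to $K$, then $\langle S^{t^i}\mid 0\le i\le m\rangle$ would be normalized by $t$ for large $m$, and hence equal to $K$. Thus, after possibly replacing $t,\chi$ by $t^{-1},-\chi$, the groups $K_j:=\langle S^{t^i}\mid i\le j\rangle$ increase strictly with $j$.

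Inverting $n_i$ if needed, write $n_i=k_it^{c_i}$ with $k_i\in K$ and $c_i>0$. If all the $k_i$ lie in $K_{j-1}$ and $g\in K_j\setminus K_{j-1}$, then
$$[g,n_i]=g^{-1}g^{n_i}\in K_{j+c_i}\setminus K_{j+c_i-1}.$$
Iterating, $[g,n_1,\dots,n_k]$ is a non-trivial element of $\bigcap N_i$, a contradiction.
\end{proof}

\subsection{Wreath products}
The second obstruction is the diagonal subgroup of \cite[Example 3.6]{Min} and \cite[Lemma 3.2]{FM}. We need it modulo a locally finite normal subgroup.

\begin{lemma}\label{lem:wreath}
Let $G$ have $\mathrm{(LR)}$ and let $L\trianglelefteq G$ be locally finite. If $G/L$ contains $A\wr C_p$, where $p$ is prime and $A$ is a finitely generated torsion group, then $A$ is finite.
\end{lemma}
\begin{proof}
We may assume $G/L=A\wr C_p$. Let $\Delta\le A^p$ be the diagonal, and let $H\le G$ be finitely generated with image $\Delta\times C_p$. Take a retraction $K\to H$ with $K\le_fG$, and compose it with the quotient $H\to\overline H$ by the radical of $H$. The composite kills $K\cap L$, so it descends to $KL/L$. There it kills $C_p$, whose preimage in $H$ is normal and locally finite.

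Now $KL/L$ contains $A_0^p$ for some $A_0\le_fA$. The $p$ factors commute and are conjugate under $C_p$, so the image of $A_0^p$ is abelian. Hence $\overline H$ is finitely generated, torsion and virtually abelian, and so finite. Then $H$ is finite, and so is $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An element moving a vertex $v$ commutes with no non-trivial element of the infinite group $\rist_G(v)$. So only the identity is virtually central. Lemma \ref{lem:fibre}, applied to $\St_G(n)$ and two rigid stabilizers at level $n\ge1$, shows that one of them is torsion. By level-transitivity $\Rist_G(n)$ is torsion.

In particular there is $g\in G$ of prime order $p$. If $g$ moves $v\in\mathcal L_n$, then $\langle A,g\rangle\cong A\wr C_p$ for every $A\le\rist_G(v)$. By Lemma \ref{lem:wreath} the group $\rist_G(v)$ is locally finite, and hence so is $\Rist_G(m)$ for all $m\ge n$.
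\end{proof}

\section{A small cancellation group}\label{sec:Q}

In this section we construct the quotient $Q$ of the group in Theorem \ref{thm:B}.

Let $F$ be the free group on $a,b,c$. A \textit{cocycle} with values in a right $F$-module $V$ is a map $\zeta:F\to V$ with $\zeta(gh)=\zeta(g)h+\zeta(h)$. Its values on $a,b,c$ may be prescribed freely. On a normal subgroup acting trivially on $V$ it is an $F$-equivariant homomorphism.

A subgroup is \textit{small} if it is finitely generated and of infinite index. Given an $F$-set $\Omega$, let $M\subset\kk[\Omega]$ be the submodule of vectors with coefficient sum zero. For a finite $F$-set $Y$ put $M[Y]:=\kk[Y]\otimes M$. We also view this as the module of functions $v:Y\to M$, with $(vg)(y)=v(yg^{-1})g$.

\begin{proposition}\label{prop:Q}
There are a quotient $Q=F/N$ and an infinite $Q$-set $\Omega$ such that:
\begin{enumerate}[\normalfont(i)]
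\item $Q$ has $\mathrm{(LR)}$ and its small subgroups are finitely presented;
\item $Q$ is highly transitive on $\Omega$, and its small subgroups have only finite orbits;
\item for every finite $R\subset N$ and every finite $Q$-set $Y$, there is a cocycle $\zeta:F\to M[Y]$ with $\zeta(R)=0$ and $\zeta(N)=M[Y]$.
\end{enumerate}
\end{proposition}

\subsection{Admissible presentations}
Consider a presentation $\langle a,b,c\mid u_i^{e_i}\rangle$, where each $u_i$ is cyclically reduced and has letters of both signs. We call it \textit{admissible} if there are integers $\ell_i\ge|u_i|$, bounding the lengths of the pieces in $u_i^{e_i}$, such that $\sum\ell_i/e_i<1/20$. Relators are understood up to cyclic permutation and inversion.

Such a presentation is $C'(1/20)$. By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, a non-empty reduced word representing the identity contains more than $17/20$ of a relator. Note also that a subword of constant sign covers less than $1/20$ of a relator. In particular $a$ has infinite order.

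\begin{lemma}\label{lem:adm}
A group $A$ with a finite admissible presentation is hyperbolic and locally quasiconvex, and it has $\mathrm{(LR)}$.
\end{lemma}
\begin{proof}
Hyperbolicity follows from $C'(1/6)$. For local quasiconvexity we use the following criterion of McCammond and Wise \cite[Section 13]{MW}. Give positive rational weights to the sides of the $2$-cells of a finite $C'(1/6)$ complex. The weight of a cell is the total weight of its sides, and the perimeter of an edge is the total weight of the sides attached to it. Suppose that, for each cell of exponent $e$, the total perimeter of the edges in any three consecutive pieces is less than $e$ times the weight of the cell. Then the fundamental group is locally quasiconvex.

Give each side of the $i$th cell the weight $\ell_i/(e_i^2|u_i|)$. This cell has weight $\ell_i/e_i$, so every edge has perimeter less than $1/20$. The criterion holds because $3\ell_i/20<\ell_i$.

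By \cite{Wise}, the group $A$ acts properly and cocompactly on a CAT(0) cube complex $\widetilde X$. By \cite{Agol}, the quotient $X$ by some torsion-free normal subgroup $A_0\le_fA$ is special. A finitely generated $H\le A$ is quasiconvex, so it acts cocompactly on a convex subcomplex \cite[Theorem H]{Hag}. Let $Y$ be the quotient of this subcomplex by $H\cap A_0$. The local isometry $Y\to X$ is equivariant for the finite group $\Phi:=H/(H\cap A_0)$.

The canonical completion of Haglund and Wise \cite[Section 6]{HW} is a finite cover $C\to X$ with an inclusion $Y\to C$ and a retraction $C\to Y$. It is natural under automorphisms of the map $Y\to X$, so $\Phi$ acts on $C$ and these three maps are equivariant. Keep only the component of $C$ containing $Y$, and take fundamental groups of the homotopy quotients by $\Phi$. Those of $Y$ and $X$ are $H$ and $HA_0$. That of $C$ is thus a finite-index subgroup of $HA_0$ which retracts onto $H$.
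\end{proof}

\subsection{The group $Q$}
List as $(Y_j,K_j)_{j\ge1}$ all pairs consisting of an $F$-set with finitely many orbits and finitely generated stabilizers, and a finite subset of it. Put $t_0:=a$. At step $j\ge1$ we are given a word $t_{j-1}$ and an admissible presentation
$$A_j:=\langle a,b,c\mid r_1^{n_1},\dots,r_{j-1}^{n_{j-1}}\rangle.$$
Let $\overline Y_j$ be the largest quotient of $Y_j$ on which $A_j$ acts. If it has a finite orbit, put $w_j:=a$.

Otherwise, call a geodesic word of $A_j$ a \textit{$j$-link} if it labels a path in the Schreier graph of $\overline Y_j$ with both ends in the image of $K_j$. The stabilizers are quasiconvex, so all these paths stay in one finite set $K'$. From any point some positive word leads out of $K'$, because a finite set closed under $a,b,c$ is $F$-invariant. Treating the starting points in turn, we get a non-empty positive word $w_j$ which labels no path inside $K'$. Hence no $j$-link contains $w_j^{\pm1}$.

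In both cases define
$$s_j:=t_{j-1}(bw_jb)t_{j-1}(bw_jb)^{-1}t_{j-1},\qquad t_j:=s_j^{m_j},\qquad r_j:=t_j(bc^{-j}b)t_j(bc^{-j}b)^{-1},$$
with $m_j$ chosen below. By induction $s_j$ is reduced, begins and ends with $a$, and has no letter $c^{\pm1}$ next to a letter of the opposite sign. So $bc^{-j}b$ occurs in both $r_j$ and $r_j^{-1}$, but in no power of any $s_i$, nor of any $r_i$ with $i\ne j$. Therefore pieces in powers of $r_j$ are always shorter than $2|r_j|$.

The pieces of $t_j$ in the presentation
$$A_j^+:=\langle a,b,c\mid r_1^{n_1},\dots,r_{j-1}^{n_{j-1}},t_j\rangle$$
are thus bounded independently of $m_j$, and we take $m_j$ so large that this presentation is admissible. Finally let $n_j$ be a power of $2$ with $2|r_j|/n_j<2^{-j}/40$. Set
$$Q=F/N:=\langle a,b,c\mid r_j^{n_j},\ j\ge1\rangle.$$
This presentation is admissible. For $i\ge j$ the word $r_i$ lies in the normal closure of $t_j$, so there are epimorphisms $A_j\to Q\to A_j^+$. Since a $j$-link is geodesic in $A_j$ and avoids $w_j^{\pm1}$,
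\begin{equation}\label{eq:link}
\text{no $j$-link contains more than half of a relator of $A_j^+$.}
\end{equation}

\begin{lemma}\label{lem:rank}
Proposition \textup{\ref{prop:Q}(i)} holds. Moreover, a subgroup of finite index $D$ in $Q$ needs more than $D$ generators.
\end{lemma}
\begin{proof}
Let $H\le Q$ be small. Write it as the image of a finitely generated $\widetilde H\le F$, and choose $j$ with $(Y_j,K_j)=(\widetilde H\backslash F,\{\widetilde H\})$. Every element of the image of $\widetilde H$ in $A_j$ is represented by a $j$-link. By \eqref{eq:link} and Greendlinger's lemma, this image embeds in $A_j^+$. So $Q\to A_j^+$ is injective on $H$. By Lemmas \ref{lem:adm} and \ref{lem:basic}(i), the group $H$ is finitely presented and $H\vr Q$.

A subgroup of index $D$ has a presentation with $2D+1$ generators and one relator for each cycle of each $r_j$ on the cosets. This relator is a square unless the cycle has length $n_j$. So the first homology with coefficients in $\kk$ has dimension at least $2D+1-\sum D/n_j>D$.
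\end{proof}

\subsection{The set $\Omega$}
Actions in which small subgroups have finite orbits are due to Olshanskii \cite{Ols} and Shusterman \cite{Shu}. We combine their construction with the usual way of producing highly transitive actions; compare \cite{HO}. A $Q$-set is \textit{small} if it has finitely many orbits and small stabilizers.

\begin{lemma}\label{lem:glue}
Let $Y$ be a small $Q$-set, let $K_0\subseteq K\subset Y$ be finite, and let $\phi:K_0\to K$ be injective. There is $\tau\in Q$ such that the quotient $Q$-set $Y'$ defined by the relations $y\tau=\phi(y)$, $y\in K_0$, is small, and $K$ injects into $Y'$.
\end{lemma}
\begin{proof}
The stabilizers of $Y'$ have at most $D$ generators, where $D$ depends only on $Y$ and $|K_0|$. Enlarge $K$ so that it has more than $D$ points in each orbit. By Lemma \ref{lem:rank}, it now suffices to make $K$ inject.

Choose $j$ such that $Y$ is the largest quotient of $Y_j$ on which $Q$ acts, and $K$ is the image of $K_j$. Then each element of $Q$ taking a point of $K$ into $K$ is represented by a $j$-link. Let $\ell:=|w_j|$ and $\tau:=w_jba^Lbw_j$, where $L-4\ell$ exceeds the lengths of the relators of $A_j^+$.

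Attach to the Schreier graph of $Y$ an arc labelled $\tau$ from each $y\in K_0$ to $\phi(y)$. If two distinct points of $K$ are identified in $Y'$, they are joined by a path whose label
$$h_0\tau^{\epsilon_1}h_1\cdots\tau^{\epsilon_k}h_k\qquad(k\ge1,\ \epsilon_i=\pm1)$$
is trivial in $Q$, and we may represent the $h_i$ by $j$-links. Take $k$ minimal. As $\phi$ is injective, $h_i$ is non-empty whenever $\epsilon_{i+1}=-\epsilon_i$.

Reduce this word freely. Each $h_i$ avoids $w_j^{\pm1}$, so it cancels fewer than $\ell$ letters of each neighbour. Further cancellation occurs only if $h_i$ disappears and $\epsilon_{i+1}=-\epsilon_i$. The two copies of $\tau$ then meet with a non-zero shift smaller than $\ell$, so cancellation stops at the latest when a displayed letter $b$ meets a letter of $a^L$. Thus each $\tau^{\pm1}$ loses at most $2\ell$ letters at each end, and leaves a block of constant sign longer than all relators of $A_j^+$.

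By \eqref{eq:link}, the reduced word contains at most $1/20+1/2+1/20<17/20$ of any relator. So it is non-trivial in $A_j^+$, and hence in $Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
We define $\Omega$ as the direct limit of transitive small $Q$-sets $Q=\Omega_0\to\Omega_1\to\cdots$. Each $\Omega_i$ has a finite marked subset, which maps injectively into the next marked subset. We mark more and more points, so that $\Omega$ is infinite. There are countably many tasks of the following three kinds, and we perform them in turn.

(a) \textit{Given two tuples of distinct points, of equal length, map one to the other.} Mark them and apply Lemma \ref{lem:glue}.

(b) \textit{Given a point $y$ and a small subgroup $H$, make $yH$ finite.} By Lemma \ref{lem:rank}, the group $Q$ is subgroup separable and has positive rank gradient. In such a group, for small subgroups $A$ and $H$ there is $H_0\le_fH$ with $\langle A,H_0\rangle$ small \cite[Theorem 1.1]{Shu}. Take for $A$ the stabilizer of $y$. By separability we may shrink $H_0$ so that the marked set injects into $\Omega_{i+1}:=\langle A,H_0\rangle\backslash Q$.

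(c) \textit{Given a small $Q$-set $Y$ and a finite $K\subset Y$, provide a $Q$-map $Y\to\Omega$ injective on $K$.} Mark $K$, and apply Lemma \ref{lem:glue} to $\Omega_i\sqcup Y$ with a map $\phi$ joining all the orbits.

Tasks (a) and (b) give (ii). For (iii), choose $j$ such that $R$ is trivial in $A_j$. Consider the Cayley complex of $Q$, with one $2$-cell for each relator cycle. These cycles are embedded and have even length. Form a graph on the set of edges of the complex, joining two edges when they are opposite in a cell. Each component is a tree and contains at most one opposite pair from each cell \cite[Section 3]{Wise}.

Delete the connections coming from the relators $r_i^{n_i}$ with $i\ge j$. Let $E$ be the resulting component of an edge $e$ lying on a cycle labelled $\rho:=r_j^{n_j}$. Then $E$ meets this cycle only in $e$, and it meets each cycle labelled $r_i^{n_i}$, $i<j$, in an even number of edges. The stabilizer $C$ of $E$ acts on the locally finite tree $E$, freely on vertices and with at most three vertex orbits. So $C$ is finitely generated and virtually free. It is small, because $Q$ has elements of unbounded finite order.

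Let $C_0\le_fC$ act trivially on $Y$. Define $\zeta_0:F\to\kk[C_0\backslash Q]$ as follows: the coefficient of $C_0q$ in $\zeta_0(g)$ counts modulo $2$ the edges of $E$ on the path labelled $g$ ending at $q$. This is a cocycle with $\zeta_0(R)=0$ and $\zeta_0(\rho)\ne0$. Let $S$ be the support of $\zeta_0(\rho)$.

For each $y\in Y$ choose a $Q$-map $f_y:C_0\backslash Q\to Y$ with $y\in f_y(S)$. By (c), there are $Q$-maps $e_y,e'_y:C_0\backslash Q\to\Omega$ which embed $2|Y|$ copies of $S$ disjointly. Let $\zeta$ be the composite of $\zeta_0$ with the module map
$$\kk[C_0\backslash Q]\to M[Y],\qquad s\mapsto\sum_{y\in Y}f_y(s)\otimes(e_y(s)+e'_y(s)).$$
Then $\zeta(R)=0$ and $\zeta(\rho)=\sum_{\alpha\in\Omega}v_\alpha\otimes\alpha$, where each $y\in Y$ occurs as some $v_\alpha$. Finite-index subgroups of $Q$ are still highly transitive, as $\mathrm{Sym}(\Omega)$ has no proper subgroup of finite index. So some $g$ acting trivially on $Y$ moves this $\alpha$ to a point $\beta$ outside the support of the sum, and fixes the rest of the support. The submodule $\zeta(N)$ contains $\zeta(\rho)(g-1)=y\otimes(\alpha+\beta)$. Hence it contains $y\otimes M$ for every $y$.
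\end{proof}

The last argument also shows that $M$ is a simple module for every finite-index subgroup of $Q$.

\section{A weakly branch group with (LR)}

In this section we prove Theorem \ref{thm:B}. We use only the statement of Proposition \ref{prop:Q} and the remark following its proof. Fix $\omega\in\Omega$.

\subsection{Good pairs}
A \textit{bundle} is a finite $F$-set $Z$ with a commuting free left action of a finite $2$-group $P$, such that $N$ acts trivially on $\overline Z:=P\backslash Z$. Let $\pi:M[Z]\to M[\overline Z]$ be summation over the fibres.

Given a finite set $R\subset N$, a cocycle $\gamma:F\to V$ is \textit{flat} if $\gamma(r)\in V(r-1)$ for all $r\in R$. Coboundaries are flat, and module maps preserve flatness. Since $\pi$ is onto, the existence of a flat lift along $\pi$ depends only on the cohomology class. We call $(Z,R)$ \textit{good} if the cocycle
$$\theta:F\to M[\overline Z],\qquad\theta(g)(\bar x)=\omega g-\omega,$$
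has a flat lift to $M[Z]$.

A \textit{base change} replaces $Z$ by $Z\times Y$ for a non-empty finite $Q$-set $Y$, and pulls back all functions and cocycles. It preserves flatness and goodness. We first show that in a good pair many other cocycles lift too.

\begin{lemma}\label{lem:lift}
Let $(Z,R)$ be good. There are a finitely generated subgroup $B\le F$ fixing $\omega$, and finite sets $E\subset F$ and $R_0\subset N$, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item For each finite $Q$-set $Y$, every cocycle $\zeta:F\to M[\overline Z\times Y]$ with $\zeta(B)=0$ has a flat lift $\tilde\zeta$ to $M[Z\times Y]$. Moreover, $\tilde\zeta(a),\tilde\zeta(b),\tilde\zeta(c)$ vanish over every $y\in Y$ over which all $\zeta(g)$, $g\in E$, vanish.
\item Every cocycle $\zeta:F\to M[\overline Z]$ with $\zeta(R_0)=0$ has a flat lift after a base change.
\end{enumerate}
\end{lemma}
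\begin{proof}
Let $I_B\subset\kk[B\backslash F]$ consist of the vectors with coefficient sum zero. Then $M$ is the direct limit of the $I_B$ over the finitely generated $B\le F$ fixing $\omega$. Being a flat lift of $\theta$ amounts to finitely many equations in finitely many vectors. So for some $B$ there is a flat cocycle $\gamma_B$, with values in the functions $Z\to I_B$, such that $\gamma_B(g)$ sums to $Bg-B$ over each fibre. Choose $E$ so that the values of $\gamma_B(a),\gamma_B(b),\gamma_B(c)$ lie in the span of $\{Bg-B\mid g\in E\}$.

If $\zeta(B)=0$, then $Bg-B\mapsto\zeta(g)$ defines a module map $\phi:I_B\to M[\overline Z\times Y]$. Put
$$\tilde\zeta(g)(x,y):=\phi\big(\gamma_B(g)(x)\big)(\bar x,y).$$
This is the composite of $\gamma_B$ with a module map, so it is a flat cocycle. Summing over a fibre gives $\zeta(g)(\bar x,y)$. The vanishing statement follows from the choice of $E$. This proves (i).

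The image of $B$ in $Q$ is small, hence finitely presented. So $B\cap N$ is the normal closure in $B$ of a finite set $R_0$. Let $\zeta(R_0)=0$. Since $B$ is finitely generated and has finite orbits on $\Omega$, the set $\zeta(B)$ is finite. Thus $B_0:=\{g\in B\mid\zeta(g)=0\}$ is a finite-index subgroup of $B$ containing $B\cap N$. By separability, there is a finite quotient $Y$ of $Q$ with $\ker(B\to Y)\le B_0$.

Define $v\in M[\overline Z\times Y]$ by $v(\cdot,yg):=\zeta(g)$, where $g\in B$ and $y$ runs over representatives of the $B$-orbits on $Y$. For $h\in B$, the function $v-vh$ is the pull-back of $\zeta(h)$. So the pull-back of $\zeta$ is cohomologous to a cocycle vanishing on $B$, and (i) applies.
\end{proof}

\subsection{Adding relations}
The cocycles of Proposition \ref{prop:Q}(iii) now let us prescribe a value of a flat cocycle.

\begin{lemma}\label{lem:value}
Let $(Z,R)$ be good and let $H\le F$ satisfy $HN\le_fF$. Let $\gamma:F\to M[Z]$ be flat, $n\in N$ and $v\in M[Z]$. After a base change, there are $w\in H\cap N$ acting trivially on $Z$ and a flat cocycle $\gamma'$ with $\gamma'(nw)=v$. If $\pi\gamma(n)=\pi v$, we may take $\pi\gamma'=\pi\gamma$.
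\end{lemma}
\begin{proof}
Let $\kk[P]=J_0\supset J_1\supset\dots\supset J_e=0$ be a composition series of right ideals. As $P$ is a $2$-group, the factors are one-dimensional, $J_1$ is the augmentation ideal and $J_iJ_1\subseteq J_{i+1}$. Also $\ker\pi=J_1M[Z]$.

Suppose that $\gamma(n)-v\in J_iM[Z]$. This holds for $i=0$, and for $i=1$ under the extra hypothesis. It suffices to show how to pass from $i$ to $i+1$. Choose $\lambda\in J_i\setminus J_{i+1}$ and $m\in M[Z]$ with
$$\gamma(n)-v\equiv\lambda m\pmod{J_{i+1}M[Z]}.$$

Let $N_0$ be the kernel of the action of $H\cap N$ on $Z$, and let $N_1:=\ker(\gamma|_{N_0})$. We claim that $N$ is generated by $N_1$ and the conjugates of a finite set $R_1\subset N$. Indeed, $HN$ is finitely generated, so $N$ is generated by $H\cap N$ and finitely many conjugacy classes of $F$. Next $N_0\le_fH\cap N$. Finally $N_0/N_1$ embeds in the $H$-module $M[Z]$, which has finite length because $M$ is simple for finite-index subgroups of $Q$.

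Take $R_0$ from Lemma \ref{lem:lift}. By Proposition \ref{prop:Q}(iii), there is a cocycle $\zeta:F\to M[\overline Z]$ vanishing on $R_0\cup R_1\cup\{n\}$ with $\zeta(N_1)=\zeta(N)=M[\overline Z]$. Choose $w\in N_1$ with $\zeta(w)=\pi m$. After a base change $\zeta$ has a flat lift $\tilde\zeta$, and $\gamma':=\gamma+\lambda\tilde\zeta$ is a flat cocycle. We have $\gamma(nw)=\gamma(n)$ and $\tilde\zeta(nw)-m\in\ker\pi$. Hence $\gamma'(nw)-v\in J_{i+1}M[Z]$. If $i\ge1$, then $\pi\gamma'=\pi\gamma$. Now continue with $\gamma'$ and $nw$.
\end{proof}

Taking for $\gamma$ a flat lift of $\theta$, and $v=0$, we obtain:

\begin{corollary}\label{cor:freeze}
Let $(Z,R)$ be good, $HN\le_fF$ and $n\in N$. After a base change, there is $w\in H\cap N$ acting trivially on $Z$ such that $(Z,R\cup\{nw\})$ is good.
\end{corollary}

\subsection{Adding levels}
Let $Z$ be a bundle, $Y$ a finite $Q$-set and $\delta_Y:F\to\kk[Z\times Y]$ a cocycle. Let $Z'$ be the set of triples $(x,y,\xi)$ with $x\in Z$, $y\in Y$ and $\xi\in\kk[Px\times\{y\}]$, with the action
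$$(x,y,\xi)g:=\big(xg,\ yg,\ \xi g+\delta_Y(g)|_{Pxg\times\{yg\}}\big).$$
The maps $(x,y,\xi)\mapsto(qx,y,\xi+\lambda\cdot(x,y))$, for $q\in P$ and $\lambda\in\kk[P]$, form a $2$-group commuting with $F$. They make $Z'$ a bundle over $\overline Z\times Y$.

\begin{lemma}\label{lem:level}
Let $(Z,R)$ be good, let $\delta:F\to M[Z]\subset\kk[Z\times\Omega]$ be flat, and let $n\in N$. There are a finite $Q$-set $Y$ and a flat cocycle $\delta_Y:F\to\kk[Z\times Y]$ such that $(Z',R)$ is good, and $\delta_Y(n)=\delta(n)$ under an identification of a finite subset of $\Omega$ with a subset of $Y$.
\end{lemma}
\begin{proof}
Take $B$ and $E$ from Lemma \ref{lem:lift}. Let $\ell$ exceed the lengths of the elements of $R\cup E\cup\{n\}$ and of a finite generating set of $B$. Let $S\subset\Omega$ be a finite set such that $\delta(a),\delta(b),\delta(c)$ are supported on $Z\times S$. As $B$ has finite orbits, the $2\ell$-neighbourhood of $S$ in the Schreier graph lies in a finite $B$-invariant set $K$.

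Take a ball containing the $\ell$-neighbourhood of $K$. Since $Q$ is subgroup separable, this finite labelled graph embeds in the Schreier graph of a finite $Q$-set $Y$. We identify it with its image, and let $\delta_Y$ agree with $\delta$ on $a,b,c$. Then $\delta_Y(g)=\delta(g)$ whenever $|g|\le\ell$. Elements of $R$ act trivially on $\Omega$ and on $Y$, so flatness can be checked over each point of these sets separately. Hence $\delta_Y$ is flat.

Define $f:Y\to\Omega$ to be the identity on $K$ and $\omega$ elsewhere. This map is $B$-equivariant. So the cocycle
$$\zeta:F\to M[\overline Z\times Y],\qquad\zeta(g)(\bar x,y):=f(yg^{-1})g-f(y),$$
vanishes on $B$. It differs from $\theta$ by the coboundary of $(\bar x,y)\mapsto f(y)-\omega$, so it suffices to find a flat lift of $\zeta$ to $M[Z']$.

For $g\in E$, the function $\zeta(g)$ vanishes over the $\ell$-neighbourhood of $S$. Thus Lemma \ref{lem:lift}(i) gives a flat lift $\tilde\zeta$ to $M[Z\times Y]$ whose values on $a,b,c$ vanish over that neighbourhood. Let $\iota:M[Z\times Y]\to M[Z']$ be extension by zero from the subset $\{\xi=0\}$, and let $\gamma'$ be the cocycle which agrees with $\iota\tilde\zeta$ on $a,b,c$. It lifts $\zeta$.

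Let $r\in R$ and $y\in Y$, and consider the loop labelled $r$ at $y$. The part of $\gamma'(r)$ over $y$ is a sum of parts of $\gamma'(a),\gamma'(b),\gamma'(c)$ over vertices of the loop, transported along the loop. If the loop meets $S$, all these terms vanish. If it avoids $S$, then transport along it commutes with $\iota$. In this case $\gamma'(r)$ agrees with $\iota\tilde\zeta(r)$ over $y$, and lies there in the image of $r-1$. So $\gamma'$ is flat.
\end{proof}

\subsection{The construction}
A \textit{stage} consists of a good pair $(Z,R)$, a factorization $Z\xrightarrow{p}X\to\overline Z$ of the projection into surjective $F$-maps, and a base point $v\in X$. A second stage \textit{refines} it if $R'\supseteq R$ and there is an $F$-map $X'\to X$, sending $v'$ to $v$, such that
\begin{equation}\label{eq:refine}
\text{each $r\in R$ fixes all points of $X'$ lying over its fixed points in $X$.}
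\end{equation}
Refinement is transitive. A base change, with $X':=X\times Y$, is a refinement.

\begin{lemma}\label{lem:moves}
Let a stage and a finitely generated subgroup $H\le F$ be given. Each of the following can be achieved by a refinement.
\begin{enumerate}[\normalfont(i)]
\item If $HN\le_fF$: the group $H$, together with the elements of $R'$ acting trivially on $X'$, generates a finite-index subgroup of $F$.
\item If $HN$ has infinite index: the normal closure of the elements of $R'$ acting trivially on $X'$ contains a finite-index subgroup of $H\cap N$.
\item Some $r\in R'$ moves $v'$ and fixes every point of $X'$ not lying over $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_Z\le_fN$ be the kernel of the action of $N$ on $Z$.

(i) The group $HN_Z$ has finite index in $F$, so it is generated by $H$ and some $n_1,\dots,n_k\in N_Z$. Applying Corollary \ref{cor:freeze} $k$ times, we add to $R$ elements $n_iw_i$ with $w_i\in H\cap N_Z$.

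(ii) Let $\gamma$ be a flat lift of $\theta$. As $H$ has finite orbits on $\Omega$, the set $\gamma(H)$ is finite. So $H_1:=\ker(\gamma|_{H\cap N_Z})$ is normal in $H$ and has finite index in $H\cap N$. By Proposition \ref{prop:Q}(i) the group $H/H_1$ is finitely presented. Hence $H_1$ is the normal closure in $H$ of a finite set. Add this set to $R$. The cocycle $\gamma$ remains flat.

(iii) Choose $x_0\in p^{-1}(v)$ and $0\ne m\in M$. Apply Lemma \ref{lem:value} to the subgroup $F$, the zero cocycle and the identity element. We get a base change by some $Y_0$, an element $n\in N_Z$, and a flat cocycle $\delta$ such that $\delta(n)$ equals $m$ on $\{x_0\}\times Y_0$ and is zero elsewhere. Apply Lemma \ref{lem:level} to $Z\times Y_0$, $\delta$ and $n$, obtaining $Y$, $\delta_Y$ and a good pair $(Z',R)$.

Put $U:=X\times Y_0\times Y$, and write $p$ also for the induced maps $Z\times Y_0\times Y\to U$ and $\kk[Z\times Y_0\times Y]\to\kk[U]$. Let $X':=U\times\kk$, with the action
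$$(u,\epsilon)g:=\big(ug,\ \epsilon+(p\delta_Y(g))(ug)\big).$$
Each fibre of $p$ lies in a $P$-orbit. Therefore $(x,y,\xi)\mapsto(u,(p\xi)(u))$, where $u=p(x,y)$, is a surjective $F$-map $Z'\to X'$. For $r\in R$, flatness shows that $p\delta_Y(r)$ vanishes at the fixed points of $r$. This gives \eqref{eq:refine}.

The element $n$ acts trivially on $U$, and $p\delta_Y(n)$ is non-zero and supported over $v$. So $n$ moves some point $v'$ over $v$ and fixes all points not over $v$. Finally apply Corollary \ref{cor:freeze} to $(Z',R)$, $F$ and $n$, and take $r:=nw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with the stage in which $Z=X$ is a point and $R=\emptyset$. Build a sequence of refinements $(Z_i,R_i,X_i,v_i)$ as follows. Perform a base change by every finite quotient of $Q$. Apply part (i) or (ii) of Lemma \ref{lem:moves} to every finitely generated $H\le F$. Apply part (iii) infinitely often.

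The orbit $v_iF$ grows at each use of (iii). After discarding repetitions, these orbits are the levels of a spherically homogeneous rooted tree $T$. Let $G$ be the image of $F$ in $\mathrm{Aut}~T$, a level-transitive group. By \eqref{eq:refine}, an element of $R_i$ which fixes a vertex of $v_iF$ fixes all its descendants. So (iii) gives $\rist_G(v_i)\ne1$ for infinitely many $i$, and $G$ is weakly branch.

As $Q$ is residually finite, the base changes ensure that $F\to Q$ factors through $G$. Let $L$ be the kernel of $G\to Q$. By (i) and (ii), every finitely generated $H\le G$ either has finite index or has finite intersection with $L$. In the first case $H\vr G$ trivially.

In the second case choose $n$ with $H\cap L\cap\St_G(n)=1$. Let $\overline H$ be the image of $H$ in $Q$, and let $K\le_fG$ be the preimage of a finite-index subgroup of $Q$ retracting onto $\overline H$. The resulting homomorphism
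$$K\to\overline H\times G/\St_G(n)$$
embeds $H$ as a finite-index subgroup. By Lemma \ref{lem:basic}(i) we get $H\vr K$, so $H\vr G$.
\end{proof}

\section{Iterated monodromy groups of rational functions}

In this last section we prove Theorem \ref{thm:C}. We first treat torsion groups, and then elements of infinite order.

\subsection{Iterated monodromy groups}
Let $f$ be a rational function of degree $d\ge2$ with finite post-critical set $P_f$. The group $G:=\IMG(f)$ is the image of $\pi_1(\CC\setminus P_f)$ acting on the tree of preimages of a base point. We use the following facts from \cite[Section 2.11 and Chapters 5 and 6]{Nek}.

The group $G$ is finitely generated, level-transitive and self-similar. For $v\in\mathcal L_n$, the stabilizer $\st_G(v)$ is the image of $\pi_1(\CC\setminus f^{-n}(P_f),v)$. The map $\varphi_v:\st_G(v)\to G$ is induced by the inclusion into $\CC\setminus P_f$, up to a change of base point, so it is onto. Moreover $G$ is \textit{contracting}: for a word length $\|\cdot\|$, there are $\kappa>0$ and $0<\lambda<1$ with
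\begin{equation}\label{eq:contr}
\|g|_v\|\le\kappa(\lambda^n\|g\|+1)\qquad(g\in G,\ v\in\mathcal L_n).
\end{equation}

The orbifold weight $\nu(w)$ is the least common multiple of the local degrees $\deg_zf^n$ over all $n$ and $z\in f^{-n}(w)$. The orbifold is \textit{euclidean} if its Euler characteristic $2-\sum_w(1-1/\nu(w))$ is zero \cite{DH}. The group $G$ is a quotient of the orbifold fundamental group.

\subsection{Torsion groups}
The next proof uses subgroups with finitely many conjugates, in the spirit of \cite{CRW}, together with the growth estimate for contracting actions from \cite[Section 2.13]{Nek}.

\begin{proposition}\label{prop:torsion}
An infinite finitely generated self-similar torsion group $G$ satisfying \eqref{eq:contr} does not have $\mathrm{(LR)}$.
\end{proposition}
\begin{proof}
Suppose it does. Let $L$ be the radical of $G$ and $\Gamma:=G/L\ne1$. Let $\mathcal N$ be the set of non-trivial subgroups of $\Gamma$ with finitely many conjugates.

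No $B\in\mathcal N$ is locally finite. Indeed, some normal $\Gamma_1\le_f\Gamma$ normalizes $B$, and $\Gamma_1$ has trivial radical. So a locally finite $B$ would meet $\Gamma_1$ trivially and be finite. By Dietzmann's lemma its normal closure would be finite, which is impossible. In particular, members of $\mathcal N$ are infinite and have trivial centre.

\textit{Step 1.} Let $D$ be the set of $g\in\Gamma$ with $B\cap B^g\ne1$ for all $B\in\mathcal N$. It is closed under inversion and conjugation. For $g,h\in D$, applying the property of $g$ to $B\cap B^{h^{-1}}$ gives $gh\in D$. So $D\trianglelefteq\Gamma$.

Let $g\in\Gamma$ have prime order $p$, and suppose that $B\cap B^g=1$ for some $B\in\mathcal N$. Replace $B$ by a minimal non-trivial intersection of its $\langle g\rangle$-conjugates, and then intersect it with a normal finite-index subgroup normalizing it. The $p$ groups $B^{g^i}$ now normalize each other and intersect pairwise trivially. As they have trivial centre, $\langle B,g\rangle\cong B\wr C_p$. This contradicts Lemma \ref{lem:wreath}.

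Hence $D\in\mathcal N$, and $D$ contains an infinite finitely generated subgroup $H$. Write $B^\circ:=\bigcap_{g\in D}B^g$. If $B\in\mathcal N$, then $B^\circ\in\mathcal N$, because a minimal non-trivial intersection of $D$-conjugates of $B$ is $D$-invariant.

\textit{Step 2.} Let $K_v$ be the image of $\ker\varphi_v$ in $\Gamma$. It has finitely many conjugates. The preimage of $\bigcap_{v\in\mathcal L_n}K_v$ in $\St_G(n)$ embeds in the locally finite group $\prod_v\varphi_v(L\cap\st_G(v))$. Therefore $\bigcap_{v\in\mathcal L_n}K_v=1$.

Put $B_v:=C_\Gamma(K_v)^\circ$. We claim that the common centralizer $C$ of the groups $B_v$, $v\in\mathcal L_n$, is trivial. Otherwise, intersecting $C$ with the $K_v$ one at a time, we find $v\in\mathcal L_n$ and $C_1\in\mathcal N$ with $C_1\le C$ and $C_1\cap K_v=1$. Take a normal $\Gamma_1\le_f\Gamma$ normalizing $C_1$ and $K_v$. Then $C_1\cap\Gamma_1$ lies in $E:=C_{\Gamma_1}(K_v\cap\Gamma_1)$. The groups $E$ and $K_v$ normalize each other and meet in $Z(K_v\cap\Gamma_1)=1$, so they commute. Thus $(C_1\cap\Gamma_1)^\circ\le B_v\cap C$ is an abelian member of $\mathcal N$, a contradiction.

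\textit{Step 3.} The groups $B_v$ are normalized by $H$ and decrease along rays. By Step 2, each level has a vertex $v$ with $H/C_H(B_v)$ infinite. K\"onig's lemma gives a ray $(v_n)$ of such vertices. Since finite-index subgroups of $H$ are finitely generated, the group
$$H_\infty:=H\Big/\bigcup_nC_H(B_{v_n})$$
is infinite.

Lift the generators of $H$ to $G$. If two words in them move $v_n$ to the same vertex and have the same section at $v_n$, they differ by an element of $\ker\varphi_{v_n}$, and so agree in $H_\infty$. By \eqref{eq:contr}, the ball of radius $\lambda^{-n}$ in $H_\infty$ has $O(d^n)$ elements. By Gromov's polynomial growth theorem \cite{Gro}, the group $H_\infty$ is virtually nilpotent. Being torsion, it is finite, a contradiction.
\end{proof}

\subsection{A criterion for euclidean orbifolds}
Let $p:X\to\CC$ be a finite branched cover and let $\eta$ be a meromorphic $1$-form on $X$, non-zero on each component. The \textit{exponent} of $\eta$ at $x\in X$ is
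$$\alpha(x):=(1+\mathrm{ord}_x\eta)/\deg_xp.$$
Exponents do not change under pull-back by maps of covers of $\CC$. A point of $\CC$ is \textit{singular} for $\eta$ if some exponent over it differs from $1$.

Let $X_n$ be the normalization of $\{(x,z)\mid p(x)=f^n(z)\}$, with the projection $p_n(x,z):=z$. We write $\eta_n$ for the pull-back of $\eta$ to the cover $p_n:X_n\to\CC$.

\begin{lemma}\label{lem:forms}
If the number of singular points of $\eta_n$ does not tend to infinity, then $f$ has a euclidean orbifold.
\end{lemma}
\begin{proof}
Let $p(x)=w=f^n(z)$ with $z\notin P_f$. The form $\eta_n$ has exponent $\alpha(x)\deg_zf^n$ at a point over $(x,z)$. The point $z$ has $d^m$ preimages under $f^m$, all unramified, and $\eta_{n+m}$ has this same exponent over each of them. The hypothesis forces $\alpha(x)\deg_zf^n=1$. So all iterated preimages of $w$ outside $P_f$ have the same local degree.

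If $w$ has infinite backward orbit, each of its iterated preimages has a further one outside $P_f$. Hence this common degree is $\nu(w)$, and $\nu(f(w))=\nu(w)\deg_wf$. If $w$ has finite backward orbit, then it is a periodic critical point and both sides are infinite. So $f$ is a self-cover of its orbifold. By the Riemann--Hurwitz formula, the Euler characteristic equals $d$ times itself, and so it is zero.
\end{proof}

For $G_0\le_fG$ of index $D$, let $p:X\to\CC$ be the associated cover. It has degree $D$ and is unbranched outside $P_f$. The components of $X_n$ correspond to the $G_0$-orbits on $\mathcal L_n$. The component of $v$ is the cover associated with $\st_{G_0}(v)\le\st_G(v)$.

\begin{lemma}\label{lem:central}
If $G$ has a virtually central element of infinite order, then $f$ has a euclidean orbifold.
\end{lemma}
\begin{proof}
Choose $G_0\le_fG$ of least index $D$ having a central element $g$ of infinite order. For each $n$, a power of $g$ in $\St_G(n)$ has a section of infinite order at some $v\in\mathcal L_n$. This section is central in $\varphi_v(\st_{G_0}(v))$, so
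$$D\le|G:\varphi_v(\st_{G_0}(v))|\le|\st_G(v):\st_{G_0}(v)|\le D.$$
Hence $G_0$ is transitive on $\mathcal L_n$ and contains $\ker\varphi_v$. It follows that $X_n$ is connected and $p_n$ is unbranched outside $P_f$.

There are only finitely many such covers of degree $D$, so $p_{n+m}\cong p_n$ for some $n$ and $m\ge1$. The projection $X_{n+m}\to X_n$ becomes a self-map $h$ of $X_n$ of degree $d^m$, with $p_n\circ h=f^m\circ p_n$. Likewise $X_{n+km}\to X_n$ becomes $h^k$. In particular $X_n$ has genus $0$ or $1$.

A power $g^e\in\St_G(n)$, $e\ge1$, induces deck transformations of the maps $h^k$. Their orders are unbounded, since $g^e$ has infinite order and its orbits on each level have equal length. By a theorem of Pakovich \cite{Pak}, the deck groups of the iterates of a rational function of degree $q\ge2$ have bounded order unless the function is conjugate to $x^{\pm q}$. So $h$ is either a power map of the sphere or an affine map of a torus.

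In both cases $X_n$ carries a form, $dx/x$ or $dx$, which $h$ pulls back to a multiple of itself. Its pull-backs to the covers $X_{n+km}$ all have the same singular points, and Lemma \ref{lem:forms} applies.
\end{proof}

\begin{lemma}\label{lem:char}
Suppose that every $\ker\varphi_v$ is torsion, and that some $G_0\le_fG$ has a non-zero homomorphism $\chi:G_0\to\mathbb Z$. Then $f$ has a euclidean orbifold.
\end{lemma}
\begin{proof}
On a compact Riemann surface with finitely many punctures, each real class in $H^1$ is represented by the real part of a unique holomorphic form having at most simple poles, with purely imaginary residues, at the punctures. By uniqueness this is compatible with pull-back. Let $\eta$ be the form representing $\chi$ on $X\setminus p^{-1}(P_f)$.

Let $v\in\mathcal L_n$. As $\ker\varphi_v$ is torsion, the restriction of $\chi$ to $\st_{G_0}(v)$ is $\chi_v\circ\varphi_v$, for a non-zero homomorphism $\chi_v$ on $\varphi_v(\st_{G_0}(v))$. This subgroup has index at most $D=|G:G_0|$. Let $X^v$ be its cover and $\eta^v$ the form representing $\chi_v$. The component of $v$ in $X_n$ maps to $X^v$ over $\CC$, and on this component $\eta_n$ is the pull-back of $\eta^v$.

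Outside $P_f$, singular points of $\eta^v$ come only from zeros. Its poles are simple, so the number of zeros is at most minus the Euler characteristic of the punctured surface, which is at most $D|P_f|$. There are at most $D$ components. So $\eta_n$ has at most $(D^2+1)|P_f|$ singular points, and Lemma \ref{lem:forms} applies.
\end{proof}

\subsection{(LR) property}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The fundamental group of a euclidean orbifold is virtually abelian, so (iii) implies (ii). By Lemma \ref{lem:basic}(iii), (ii) implies (i).

Assume that $G=\IMG(f)$ has (LR). By Lemma \ref{lem:central}, we may assume that no element of infinite order is virtually central. The normal subgroups $\St_G(n)\cap\ker\varphi_v$ of $\St_G(n)$, for $v\in\mathcal L_n$, have trivial intersection. By Lemma \ref{lem:fibre} one of them is torsion. By level-transitivity every $\ker\varphi_v$ is torsion.

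By Proposition \ref{prop:torsion}, the group $G$ has an infinite cyclic subgroup. A virtual retraction onto it provides the homomorphism required in Lemma \ref{lem:char}. So $f$ has a euclidean orbifold.
\end{proof}

\end{document}
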